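\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the full rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\section{Introduction}

\head{General context.} A nonzero holomorphic one-form $\omega$ on a compact
Riemann surface $X$ of genus $g$ makes it a translation surface. The group
$GL^+(2,\bR)$ acts on each stratum of such surfaces. By work of Eskin,
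Mirzakhani and Mohammadi \cite{EM,EMM}, its orbit closures are the affine
invariant submanifolds, which are cut out locally by real linear equations on
the periods of $\omega$. An affine invariant submanifold has \emph{full rank}
if no nontrivial equation involves absolute periods alone.

Mirzakhani and Wright classified the full rank orbit closures, and deduced that
infinitely many rational triangles unfold to surfaces with dense orbit
\cite{MW}. The purpose of this paper is to give a short proof of their
classification. It uses no induction, cylinders, degenerations or marked
points. Apart from classical facts about Riemann surfaces and period
coordinates, it needs only the finite ergodic invariant measure carried by an
affine invariant submanifold.

\head{Statement of main results.} We prove the following, which is
\cite[Theorem 1.1]{MW}.

\begin{thm}[Mirzakhani--Wright]\label{T:main}
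The only affine invariant submanifolds of full rank are the connected
components of strata and the hyperelliptic loci.
\end{thm}

The idea is to regard the linear equations as meromorphic one-forms on $X$.
This is made possible by the next statement, a special case of a theorem of
Filip, of which we give a direct proof.

\begin{thm}[Filip]\label{T:hol}
Let $\cM$ have full rank, and let $(X,\omega)\in\cM$. The linear equations
defining $\cM$ near $(X,\omega)$ are satisfied by the periods of every
holomorphic one-form on $X$.
\end{thm}

It follows that the equations form a space $W$ of one-forms with simple poles.
Let $L$ be the $g$-dimensional space of ratios $\alpha/\omega$ with $\alpha$
holomorphic. Differentiating Theorem \ref{T:hol} once gives
\begin{equation}\label{E:key}
L\cdot W\subset W+dL .
\end{equation}
The right side has dimension at most $\dim W+g-1$, which is very small for a
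space containing all these products. If $W\neq0$, Riemann--Roch shows that $X$
must be hyperelliptic, and \eqref{E:key} then shows that every equation in $W$
holds on the whole hyperelliptic locus.

\head{Relation to previous results.} The proof in \cite{MW} is an induction on
the stratum. It rests on the Cylinder Deformation Theorem \cite{Wcyl}, a
characterization of strata by free cylinders, the boundary theory of
\cite{MWbd}, and the classification of marked points over strata and
hyperelliptic loci \cite{Ap,AWmarked}. Apisa and Wright extended the theorem to
rank at least $g/2+1$ by a much longer argument with cylinder degenerations
\cite{AWhigh}. None of these results is used here.

The idea that hyperelliptic loci should be detected by multiplying one-forms is
due to M\"oller \cite{Mlin}, who considered the principal stratum. (A gap in
that argument is reported in \cite{MW}.)

Theorem \ref{T:hol} is contained in Filip's splitting theorem
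\cite[Theorem 4.2]{Fsplit}, which generalizes M\"oller's torsion theorem
\cite{Mtor}; see \cite[Lemma 2.1]{Y} for the deduction. Our proof follows the
strategy of \cite{Fss,Fsplit}, namely that a Hodge norm is subharmonic and
grows slowly, and so is constant. In full rank this can be done in an
elementary way, with a cutoff function in place of random walks.

The work closest to our derivation of \eqref{E:key} is that of Yang \cite{Y},
who proves inequalities between rank and rel. Yang differentiates Filip's
splitting along deformations that fix $X$ \cite[Proposition 2.4]{Y}, and shows
that certain forms $\alpha\eta/\omega$ annihilate the tangent space
\cite[Lemma 3.3]{Y}. There $\eta$ is holomorphic and orthogonal to the tangent
space, so it is zero in full rank; here $\eta$ has poles. The way we deform
$\omega$ appears in \cite{KW,Y}, and the computation is a version of the
Ahlfors--Rauch variational formula. The dimension count in Lemma \ref{L:hyp} is
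modelled on Hopf's lemma and the base point free pencil trick
\cite[Chapter III]{ACGH}. As far as we know, what is new is the inclusion
\eqref{E:key} and the deduction of Theorem \ref{T:main} from it.

\head{Outline of the paper.} Section \ref{S:background} fixes notation. Section
\ref{S:prep} derives \eqref{E:key} from Theorem \ref{T:hol}, and Section
\ref{S:main} derives Theorem \ref{T:main} from \eqref{E:key}. Section
\ref{S:hol}, which is independent of Sections \ref{S:prep} and \ref{S:main},
proves Theorem \ref{T:hol}.

\section{Background and notation}\label{S:background}

\head{Definitions.} In genus one the stratum is a single orbit, so we assume
$g\geq2$. We write $\Sigma$ for the set of zeros of $\omega$ and put
$n=|\Sigma|$. Homology and cohomology have complex coefficients. A smooth
closed one-form on $X$ defines a class in $H^1(X,\Sigma)$ by integration along
paths, and the class of $\omega$ gives holomorphic local coordinates on the
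stratum. Local arguments take place in these orbifold charts.

An affine invariant submanifold $\cM$ is a connected, properly immersed
suborbifold of a stratum, each local branch of which is an open subset of a
linear subspace $T\subset H^1(X,\Sigma)$ defined over $\bR$. We always work on
the domain of the immersion, so $T$ is well defined and locally constant. Let
$$W\subset H_1(X,\Sigma)$$
be the annihilator of $T$, that is, the space of equations of $\cM$. Full rank
means that $T$ surjects onto $H^1(X)$, or equivalently that $W\cap H_1(X)=0$.

The unit area locus $\cM_1$ carries an ergodic $SL(2,\bR)$-invariant
probability measure $\mu$ of full support. In \cite[Section 1]{EMM} this is
part of the definition of an affine invariant submanifold, and by
\cite{EM,EMM} the two definitions agree.

If $X$ is hyperelliptic, its involution $\tau$ negates every holomorphic
one-form, and so preserves $\Sigma$. The hyperelliptic surfaces form a closed
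suborbifold of the stratum, given near $(X,\omega)$ by the $(-1)$-eigenspace of
$\tau$ in $H^1(X,\Sigma)$. As usual, a \emph{hyperelliptic locus} is a
connected component of this suborbifold. (There may be several, according to
which zeros are fixed by $\tau$.)

\head{Duality.} Every class in $H^1(X,\Sigma)$ is represented by a smooth
closed form $\sigma$ vanishing near $\Sigma$. The pairing
$\langle\sigma,\eta\rangle=\int\sigma\wedge\eta$ between $H^1(X,\Sigma)$ and
$H^1(X\setminus\Sigma)$ is perfect, and identifies $H_1(X,\Sigma)$ with
$H^1(X\setminus\Sigma)$.

Let $\Omega$ be the space of holomorphic one-forms on $X$, and let
$\Omega(\Sigma)$ be the space of meromorphic one-forms whose poles are simple
and lie in $\Sigma$. If $\beta$ is any smooth closed one-form on $X$ and
$\eta\in\Omega(\Sigma)$, then
\begin{equation}\label{E:pair}
\langle\beta,\eta\rangle=\int_X\beta\wedge\eta .
\end{equation}
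Indeed, $\beta=\sigma+df$ with $\sigma$ as above and $f|_\Sigma=0$, and
$\int df\wedge\eta=0$ by Stokes' theorem because $f\eta$ is bounded.

In particular $\Omega(\Sigma)$ annihilates $\Omega$. It also injects into
$H^1(X\setminus\Sigma)$, since an exact element has no residues, hence is
holomorphic, hence is zero. The spaces $\Omega$, $\Omega(\Sigma)$ and
$H^1(X,\Sigma)$ have dimensions $g$, $g+n-1$ and $2g+n-1$. Therefore
\emph{$\Omega(\Sigma)$ is exactly the annihilator of
$\Omega\subset H^1(X,\Sigma)$.}

\head{Normalized forms.} On $\Omega$ we use the inner product
$(\alpha,\beta)=\frac i2\int\alpha\wedge\overline\beta$. Fix a symplectic basis
$a_j,b_j$ of the integral homology of $X$. For $c\in\bC^g$, let
$\alpha_c\in\Omega$ be the form with $\int_{a_j}\alpha_c=c_j$ for all $j$. For
fixed $c$ and $\gamma\in H_1(X,\Sigma)$, the period $\int_\gamma\alpha_c$ is
locally a holomorphic function on the stratum. The bilinear relations give
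$\|\alpha_c\|^2=\Im\sum_j\overline{c_j}\int_{b_j}\alpha_c$, so
$\|\alpha_c\|^2$ is pluriharmonic.

\section{Preparation for the proof of Theorem \ref{T:main}}\label{S:prep}

In this section and the next we take Theorem \ref{T:hol} for granted. Let $\cM$
have full rank and let $(X,\omega)\in\cM$. Theorem \ref{T:hol} says that
$\Omega\subset T$, so by duality we may regard $W$ as a subspace of
$\Omega(\Sigma)$. Put
$$L=\{\alpha/\omega:\alpha\in\Omega\}.$$
This space of meromorphic functions has dimension $g$ and contains the
constants, so $dL$ has dimension $g-1$.

\begin{prop}\label{P:key}
If $u\in L$ and $\eta\in W$, then $u\eta\in W+dL$.
\end{prop}

\begin{proof}
We first show that the class of $u\eta$ in $H^1(X\setminus\Sigma)$ annihilates
$T$. Represent an element of $T$ by a closed form $\sigma$ vanishing near
$\Sigma$. For small $t$, the closed form $\omega_t=\omega+t\sigma$ is
holomorphic for a complex structure $X_t$ on the same smooth surface, with
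Beltrami coefficient $O(t)$. The class of $\omega_t$ lies in $T$, so
$(X_t,\omega_t)\in\cM$.

Let $\alpha=u\omega$, and let $\alpha_t$ be the holomorphic form on $X_t$ with
the same $a$-periods as $\alpha$. Then $\alpha_t\to\alpha$ in $L^2$ as $t\to0$.
To see this, note that $\beta=\alpha_t-\alpha$ has zero $a$-periods, so
$\int\beta\wedge\overline\beta=0$. Thus the $(1,0)$ and $(0,1)$ parts of
$\beta$ on $X_t$ have the same norm, and the $(0,1)$ part is that of $-\alpha$,
which is $O(t)$.

Write $\alpha_t=u_t\omega_t$ on $X\setminus\Sigma$. By Theorem \ref{T:hol} at
$(X_t,\omega_t)$, the class of $\alpha_t$ lies in $T$. Using \eqref{E:pair} and
$\omega\wedge\eta=0$, we get
$$0=\int\alpha_t\wedge\eta=\int u_t\,(\omega+t\sigma)\wedge\eta
=t\int\sigma\wedge u_t\eta .$$
On the support of $\sigma$ we have $u_t\to u$ in $L^2$. Dividing by $t$ and
letting $t\to0$ gives $\int\sigma\wedge u\eta=0$, as claimed.

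Hence $u\eta=\eta'+dh$ for some $\eta'\in W$ and some function $h$ holomorphic
on $X\setminus\Sigma$. At a zero of $\omega$ of order $k$, the form
$u\eta-\eta'$ has a pole of order at most $k+1$, so $h$ has a pole of order at
most $k$. Thus $h\omega$ is holomorphic, and $h\in L$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We keep the notation of Section \ref{S:prep}. The two lemmas below use only
that $W$ is a finite dimensional space of meromorphic one-forms satisfying
\eqref{E:key}.

\begin{lem}\label{L:hyp}
If $W\neq0$, then $X$ is hyperelliptic.
\end{lem}

\begin{proof}
It suffices to find an effective divisor $D$ of degree two on which $g-1$
independent holomorphic one-forms vanish, since Riemann--Roch then gives
$h^0(D)\geq2$. Let $m=\dim W$, so that $\dim(W+dL)\leq m+g-1$.

Suppose first that $m=1$, say $W=\bC\eta$. The space $L\eta$ has dimension $g$,
so it is all of $W+dL$. Therefore
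$$dh/\eta\in L\quad\text{for all }h\in L.$$
Since $2g-2>0$, the form $\eta$ has a zero $P$. If $h\in L$ had a pole at $P$,
then $dh/\eta\in L$ would have a pole there of higher order, and so on
indefinitely, which is impossible. So every element of $L$ is regular at $P$,
and every $dh\in L\eta$ vanishes at $P$. The $h\in L$ with $h(P)=0$ form a
space of dimension $g-1$, and they all vanish to order at least two. So do the
holomorphic forms $h\omega$, and we may take $D=2P$.

Now suppose that $m\geq2$. Pick $P\notin\Sigma$ and a basis
$\eta_1,\ldots,\eta_m$ of $W$ whose orders at $P$ are strictly decreasing.
Functions in $L$ are regular at $P$, so each element of $L\eta_1+L\eta_2$ has
order at least that of $\eta_2$. Hence $L\eta_1+L\eta_2$ meets the span of
$\eta_3,\ldots,\eta_m$ only in zero. Both spaces lie in $W+dL$, so
$$\dim(L\eta_1+L\eta_2)\leq g+1,\quad\text{that is,}\quad
\dim(L\eta_1\cap L\eta_2)\geq g-1.$$
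With $f=\eta_1/\eta_2$, this says that there are $g-1$ independent forms
$\alpha\in\Omega$ with $f\alpha\in\Omega$. These forms vanish on the polar
divisor of $f$, which has degree at least two because $f$ is nonconstant and
$g>0$. Take $D$ to be any part of it of degree two.
\end{proof}

\begin{lem}\label{L:inv}
If $X$ is hyperelliptic with involution $\tau$, then $\tau^*\eta=\eta$ for all
$\eta\in W$.
\end{lem}

\begin{proof}
Since $\tau$ negates $\Omega$, it fixes each element of $L$ and of $dL$.
Applying $1-\tau^*$ to \eqref{E:key} shows that the finite dimensional space
$V=(1-\tau^*)W$ satisfies $L\cdot V\subset V$. As $g\geq2$, there is a
nonconstant $u\in L$. Multiplication by $u$ has no eigenvector among
meromorphic one-forms, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\cM$ have full rank. The dimension of $W$ is the codimension of $\cM$. If
it is zero, then $\cM$ is open and closed in the stratum, so it is a connected
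component.

Otherwise, by Lemma \ref{L:hyp}, every surface in $\cM$ is hyperelliptic, so
$\cM$ lies in a hyperelliptic locus. The duality pairing is $\tau$-invariant,
so by Lemma \ref{L:inv} the $(-1)$-eigenspace of $\tau$ in $H^1(X,\Sigma)$ is
annihilated by $W$. This eigenspace is therefore contained in $T$, at every
point of $\cM$. Hence $\cM$ is open, as well as closed, in the hyperelliptic
locus, and the two are equal.
\end{proof}

\section{Proof of Theorem \ref{T:hol}}\label{S:hol}

Let $\cM$ have full rank. Here we view $W$ as a subspace of $H_1(X,\Sigma)$.
For $\gamma\in W$, define $\nu_\gamma\in\Omega$ by
$$\int_\gamma\alpha=(\alpha,\nu_\gamma)\quad\text{for all }\alpha\in\Omega.$$
We must show that $\nu_\gamma=0$.

Since $W\cap H_1(X)=0$, the boundary map $\partial:W\to\bC^\Sigma$ is
injective. So $B=\{\gamma\in W:|\partial\gamma|\leq1\}$ is compact, where
$|\cdot|$ is the standard norm on $\bC^\Sigma$. It is also preserved by
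parallel transport in $\cM$. We obtain a continuous function
$$N(X,\omega)=\max_{\gamma\in B}\|\nu_\gamma\|$$
on $\cM$, which is unchanged when $\omega$ is multiplied by a nonzero complex
number. We will show that $N$ is constant, and then that it is zero.

\begin{lem}\label{L:psh}
For each $\e>0$, the function $\phi=\log\max(N/\e,1)$ is plurisubharmonic on
$\cM$.
\end{lem}

\begin{proof}
Locally, $\log N$ is the supremum over $\gamma\in B$ and $c\neq0$ of
$$\log\Big|\int_\gamma\alpha_c\Big|-\frac12\log\|\alpha_c\|^2 .$$
The period is holomorphic, $\|\alpha_c\|^2$ is pluriharmonic, and $-\log$ is
convex. So $\phi$ is a continuous supremum of plurisubharmonic functions.
\end{proof}

Below, $\|A\|$ is the operator norm of $A\in SL(2,\bR)$. Note that
$\|A\|=\|A^{-1}\|\geq1$.

\begin{lem}\label{L:growth}
For each $x\in\cM$ there is a constant $C_x$ such that $N(Ax)\leq C_x\|A\|$ for
all $A\in SL(2,\bR)$.
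\end{lem}

\begin{proof}
Let $x=(X,\omega)$. We identify the surface underlying $Ax$ with $X$ by the
affine homeomorphism, which respects $B$. Since $B$ is a bounded set of linear
combinations of finitely many paths, it suffices to show for each path $\gamma$
in $X$ that
$$\Big|\int_\gamma\alpha\Big|\leq C\|A\|\,\|\alpha\|$$
for all $A$ and all holomorphic one-forms $\alpha$ on $Ax$, with $C$ depending
only on $x$ and $\gamma$. After subdividing, we may assume that $\gamma$ lies
in the part $|z|<1$ of a holomorphic chart $|z|<2$ of $X$, and that the annulus
$1\leq|z|<2$ misses $\Sigma$.

Write $\alpha=dF$ on this chart. The function $F$ is holomorphic for the
complex structure of $Ax$, so it obeys the maximum principle. Hence, for
$1<r<2$,
$$\Big|\int_\gamma\alpha\Big|\leq\diam F(\{|z|=r\})\leq\int_{|z|=r}|dF| .$$
Integrate over $r$ and apply Cauchy--Schwarz. This bounds the left side by a
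constant times the $L^2$ norm of $\alpha$ in the conformal structure of $X$.
That norm is at most a constant times $\|A\|\,\|\alpha\|$, because in flat
coordinates the affine homeomorphism has derivative $A$ and preserves area.
\end{proof}

\begin{lem}\label{L:const}
The function $N$ is constant.
\end{lem}

\begin{proof}
By scale invariance it suffices to work on $\cM_1$. For $s\in\bC$ with
$|s|\leq\frac12$, define $A_s\in SL(2,\bR)$ by
$$A_s(\zeta)=\frac{\zeta+s\overline\zeta}{\sqrt{1-|s|^2}},\qquad\zeta\in\bC.$$
Then $A_s^{-1}=A_{-s}$ and $\|A_s\|\leq\sqrt3<e$. For a function $f$ on
$\cM_1$, let $Sf(x)$ be the average of $f(A_sx)$ over the disc
$|s|\leq\frac12$. Since $\mu$ is invariant and $A_s^{-1}=A_{-s}$, we have
$\int(Sf_1)f_2\,d\mu=\int f_1(Sf_2)\,d\mu$ for all measurable $f_1,f_2\geq0$.

Fix $\e>0$ and let $\phi$ be as in Lemma \ref{L:psh}. Up to scale, $A_sx$ has
periods $[\omega]+s[\overline\omega]$, which are holomorphic in $s$. Hence
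$S\phi\geq\phi$. We claim that equality holds. Set
$$\psi(x)=\sup_{A\in SL(2,\bR)}\big(\phi(Ax)-\log\|A\|\big).$$
This function is lower semicontinuous, and it is finite by Lemma
\ref{L:growth}. From the definition,
$$0\leq\phi\leq\psi\quad\text{and}\quad
|\psi(A_sx)-\psi(x)|\leq\log\|A_s\|\leq1 .$$
For $R>1$, let $\chi_R$ be $1$ where $\psi\leq R$, be $0$ where $\psi\geq2R$,
and be $2-\psi/R$ in between. Then $|S\chi_R-\chi_R|\leq1/R$, and
$S\chi_R-\chi_R$ vanishes unless $R-1\leq\psi\leq2R+1$. Therefore
$$\int(S\phi-\phi)\chi_R\,d\mu=\int\phi\,(S\chi_R-\chi_R)\,d\mu
\leq\frac{2R+1}{R}\,\mu\{\psi\geq R-1\},$$
all the integrands being bounded. As $R\to\infty$, the right side tends to zero
and $\chi_R$ increases to $1$. So $S\phi=\phi$ almost everywhere, and hence
everywhere by continuity. This proves the claim.

In particular, if $\phi(x)=0$ then $\phi(A_sx)=0$ for all $|s|\leq\frac12$. So
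the set $\{\phi=0\}=\{N\leq\e\}$ is invariant under the $A_s$. It is also
invariant under rotations, and these matrices together generate $SL(2,\bR)$. By
ergodicity, $\{N\leq\e\}$ has measure $0$ or $1$ for every $\e>0$. Thus $N$ is
constant almost everywhere, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hol}]
Fix $x\in\cM$ and a small ball $U\subset\cM$ about $x$ in period coordinates.
Choose $\gamma\in B$ with $\|\nu_\gamma\|=N$ at $x$, and let $c$ be the vector
of $a$-periods of $\nu_\gamma$ at $x$. Keeping $\gamma$ and $c$ fixed, consider
on $U$ the function
$$2\Re\int_\gamma\alpha_c-\|\alpha_c\|^2
=\|\nu_\gamma\|^2-\|\nu_\gamma-\alpha_c\|^2 .$$
The left side is pluriharmonic. The right side is at most the constant $N^2$,
with equality at $x$. By the maximum principle equality holds throughout $U$,
which forces $\nu_\gamma=\alpha_c$. So the $a$-periods of $\nu_\gamma$ are
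constant on $U$. The same argument with the symplectic basis $b_j,-a_j$ shows
that the $b$-periods are constant too. Thus the class of $\nu_\gamma$ in
$H^1(X)$ is constant on $U$.

Since $\gamma\in W$, every $(X',\omega')\in U$ satisfies
$$0=\int_\gamma\omega'=\frac i2\int\omega'\wedge\overline{\nu_\gamma}.$$
This is a linear equation with constant coefficients on the absolute periods of
$\omega'$. As $\cM$ has full rank it must be trivial, so $\nu_\gamma=0$. Hence
$N=0$, which says that at every point of $\cM$ each element of $W$ annihilates
$\Omega$.
\end{proof}

\end{document}
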